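\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\EF{\mathrm{EF}}
\newcommand\ang[1]{\langle #1 \rangle}
\newcommand\To{\Rightarrow}
\newcommand\Univ{\mathcal{M}}
\def\Krajicek{Kraj\'{\i}\v{c}ek}

\title{Substitution Frege proofs \\ with linearly many lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a substitution Frege system one may infer from a formula any of its
substitution instances. We show that every tautology with $n$ distinct
subformulas has a substitution Frege proof with $O(n)$ lines, which is optimal.
We use implicit proofs: up to a constant factor, the number of lines needed
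equals the cost of describing a possibly exponentially long proof without
substitution. The linear bound also holds for intuitionistic logic and for the
modal logics K, K4, S4 and GL.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Cook and Reckhow~\cite{cook-reckhow} studied the system $SF$ obtained from a
Frege system~$F$ by adding the \emph{substitution rule}. This rule infers
$A\sigma$ from~$A$, where $\sigma$ simultaneously replaces any number of
variables by formulas. It is the traditional way to present propositional
logic, by finitely many axioms, modus ponens and substitution.

A proof can be measured by its \emph{size}, which is the number of symbols, or
by its number of \emph{lines}. With respect to size, $SF$ is polynomially
equivalent to extended Frege, $\EF$~\cite{dowd,kp89}. For $\EF$ the two measures
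hardly differ, since a proof of $A$ with $t$ lines can be turned into one of
size polynomial in $t$ and the length of~$A$~\cite{cook-reckhow}. So if all
tautologies had Frege or $\EF$ proofs with polynomially many lines, then NP
would equal coNP.

The number of lines in $SF$ is less well understood. Substitution can save
exponentially many lines on particular
tautologies~\cite{tseitin-chubaryan,krajicek-speedup}. Buss surveyed the lower
bounds in~\cite{buss-remarks}, and Urquhart~\cite{urquhart97} then showed by
counting that some tautologies of length~$N$ need $\Omega(N/\log N)$ lines. To
our knowledge this is still the best lower bound, the only general upper bounds
come from bounds on size, and it has been open whether the number of lines
needed can be superpolynomial.

We settle this problem with an idea from the work of Pudl\'ak and
Thapen~\cite{pudlak-thapen} on \Krajicek's \emph{implicit}
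proofs~\cite{krajicek-implicit}. Building on~\cite{buss-insitu}, they match short
proofs in one system with exponentially large, but easily described, proofs in a
weaker one. In their cut-elimination a single subproof serves in exponentially
many places, and is fitted to each place by a substitution followed by a cut.
Their proofs are narrow, with many lines, all of them small. We use the same
correspondence and the same inference at the opposite extreme, where there are
few lines and their size is unrestricted. We do not need any of their theorems.
We prove

\begin{theorem} \label{the:main}
Let $F$ be any Frege system for classical logic. Every tautology with $n$
distinct subformulas has an $SF$-proof with $O(n)$ lines. For some tautologies
$\Omega(n)$ lines are necessary.
\end{theorem}

For tautologies written with $N$ bits we get the bound $O(N/\log N)$, which
matches Urquhart's. The formulas in our proofs are very large, so there is no
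new upper bound on size. Indeed it follows from the theorem that the least size
of an $SF$-proof of $A$ is polynomial in the least number of lines and the length
of $A$ if and only if $\EF$ is polynomially bounded.

Theorem~\ref{the:main} comes from an exact description of the measure. Let
$\ell(A)$ be the least number of lines in an $SF$-proof of~$A$. Let $\iota(A)$ be
the least $k$ such that a program of $k\log k$ bits can print, in time~$2^k$, the
sequence of inferences of an $F$-proof of~$A$. We show that
$\ell(A)=\Theta(\iota(A))$. The linear bound follows because a proof by truth
tables is easily described.

The main construction runs a Turing machine by unification. Our method for this
is adapted from the proofs that typability in the programming language ML is hard
for exponential time, due to Mairson~\cite{mairson}, Kfoury, Tiuryn and
Urzyczyn~\cite{ktu} and Henglein and Mairson~\cite{henglein-mairson}. From there
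we take the coding of finite data by selectors and the repeated squaring of a
transition function. What we add is that the machine can be made to carry out the
inferences of a proof while it computes them.

\bigskip

The paper is organized as follows. Section~\ref{sec:systems} defines the
\emph{standard} calculi, which include all classical Frege systems. In
Section~\ref{sec:implicit} we define $\iota$ precisely and prove

\begin{lemma} \label{lem:easy}
In every standard calculus, $\iota(A)=O(\ell(A))$.
\end{lemma}

This only requires unfolding a proof into a tree, and it gives the lower bound in
Theorem~\ref{the:main}. In Section~\ref{sec:folding} we go the other way, and
fold a long chain of inferences with a repetitive pattern into a proof with few
lines. Section~\ref{sec:main} shows how to make any easily described proof
repetitive. The result is

\begin{theorem} \label{the:compress}
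In every standard calculus, $\ell(A)=O(\iota(A))$.
\end{theorem}

In Section~\ref{sec:linear} we deduce the upper bound in Theorem~\ref{the:main}
and extend it to other logics.

\begin{theorem} \label{the:nonclassical}
In the usual Hilbert calculi for intuitionistic logic, K, K4, S4 and GL, with the
substitution rule, every theorem with $n$ distinct subformulas has a proof with
$O(n)$ lines.
\end{theorem}

Without substitution, Hrube\v{s} proved exponential lower bounds on the number
of lines for these logics~\cite{hrubes}. Je\v{r}\'abek showed that his formulas
become easy with substitution~\cite{jerabek}. By Theorem~\ref{the:nonclassical}, as
long as we count lines, so do all other theorems.

Logarithms are to base 2, and constants in asymptotic notation may depend on the
calculus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof systems} \label{sec:systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

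\subsection{Frege systems and substitution}

Formulas are built from variables using a fixed finite set of connectives. A
formula $A\sigma$, for a substitution $\sigma$, is an \emph{instance} of~$A$.

A \emph{calculus} is a finite set $F$ of rules $A_1,\dots,A_r\,/\,B$, where the
rules with $r=0$ are axioms. An \emph{$F$-proof} is a sequence of formulas, each
of which follows from earlier ones by an instance of a rule. Proofs are daglike,
so a line may be used many times. An \emph{$SF$-proof} may also use the
substitution rule. In an $SF$-derivation from hypotheses, the hypotheses may
appear as lines and substitution may be applied to them.

We call $F$ \emph{standard} if there are formulas $x\to y$ and $x\wedge y$ in the
variables $x,y$, which may be primitive connectives or abbreviations, such that
\begin{itemize}
\item $y$ is derivable in $F$ from $x$ and $x\to y$
\item every intuitionistically valid formula built with $\to$ and $\wedge$ is
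provable
\item for each rule $A_1,\dots,A_r\,/\,B$ of $F$, the formula
$A_1\to(\dots\to(A_r\to B))$ is provable.
\end{itemize}
A classical \emph{Frege system} is a sound and implicationally complete calculus
over a complete set of connectives. Every such system is standard, and so is the
usual Hilbert calculus for intuitionistic logic.

From now on $F$ is standard. We will often use that an instance of a fixed
derivable rule costs $O(1)$ lines, however large the formulas in it are.

We write $\top$ for $p\to p$ and $\ang{x,y,z}$ for $x\wedge(y\wedge z)$.
Conjunctions over finite sets are bracketed in some fixed way. We also write
\[
[B_1,\dots,B_j;X] \quad\textrm{for}\quad
B_1\wedge(B_2\wedge\dots\wedge(B_j\wedge X)),
\]
which is just $X$ if $j=0$. We think of this as a stack with $B_1$ on top.

\subsection{Unification}

A \emph{unifier} of a finite set of equations between formulas is a substitution
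that makes the two sides of every equation identical. By Robinson's
theorem~\cite{robinson}, if there is a unifier then there is a \emph{most general}
one. This is a unifier $\theta$ such that every unifier has the form
$\theta\tau$, meaning $\theta$ followed by some substitution~$\tau$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Skeletons and implicit proofs} \label{sec:implicit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \emph{skeleton} of a proof lists, for each line, the name of the rule used and
the numbers of the lines which are its premises. It does not contain any
formulas. We say that a skeleton \emph{proves} $A$ if it is the skeleton of some
proof ending with~$A$.

Fix a universal Turing machine $\Univ$ which simulates any machine with
polynomial slowdown, when given a constant-length prefix to the input.

\begin{definition}
For a theorem $A$ of $F$, the \emph{implicit complexity} $\iota(A)$ is the least
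$k\ge 2$ such that, on some input of at most $k\log k$ bits, $\Univ$ halts within
$2^k$ steps and outputs an $F$-skeleton that proves~$A$.
\end{definition}

This is a variant of Levin's time-bounded Kolmogorov complexity~\cite{levin}. To
show that $\iota(A)=O(k)$, it is enough to give a fixed algorithm which prints a
suitable skeleton in time $2^{O(k)}$ from an input of $O(k\log k)$ bits.

For example, suppose a circuit of size $s$ computes the rule and the premises of
each line in an $F$-proof of~$A$, as in the narrow implicit proofs
of~\cite{krajicek-implicit,pudlak-thapen}. Then $\iota(A)=O(s)$. In those papers
the circuit comes with an auxiliary proof that it is correct. For us it only has
to be correct.

\subsection{From lines to descriptions}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
The skeleton of an $SF$-proof with $k$ lines can be written with $O(k\log k)$
bits. For each line $B$ in turn we define a treelike $F$-skeleton that proves
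every instance of~$B$. If $B$ was inferred by substitution, we take the tree of
its premise. If $B$ was inferred by a rule of~$F$, we join copies of the trees of
its premises by that rule. This works because the instance $B\sigma$ follows by
the same rule from the $\sigma$-instances of the premises. The last tree has
$2^{O(k)}$ nodes and is computed from the $SF$-skeleton in time $2^{O(k)}$.
\end{proof}

\subsection{The lower bound}

The following counting argument is essentially Urquhart's~\cite{urquhart97}.

\begin{proposition} \label{pro:lower}
Let $F$ be a classical Frege system. For every $m$ there is a tautology $A$ with
$O(m)$ distinct subformulas and $\ell(A)=\Omega(m)$.
\end{proposition}

\begin{proof}
For a permutation $\pi$ of $\{1,\dots,m\}$ let $P_\pi$ be
\[
(p_1\wedge\dots\wedge p_m)\to(p_{\pi(1)}\wedge\dots\wedge p_{\pi(m)}).
\]
Suppose one $F$-skeleton proves both $P_\pi$ and $P_\rho$. As in~\cite{kp88},
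take a new variable for each line and a copy of the appropriate rule, in new
variables, for each inference. The proofs with this skeleton are given by the
unifiers of the equations which say that the lines match the rules. A most
general unifier thus gives a tautology $B$ of which both $P_\pi$ and $P_\rho$ are
instances.

Say that two formulas have the same shape if they differ only in the variables at
their leaves. Their \emph{merge} is the formula of that shape which has a
variable $p_{i,j}$ wherever the first has $p_i$ and the second has~$p_j$. Now
$P_\pi$ and $P_\rho$ have the same shape, and hence so do the two formulas
substituted for any one variable of~$B$. Substituting their merge instead, we see
that
\[
(p_{1,1}\wedge\dots\wedge p_{m,m})\to
(p_{\pi(1),\rho(1)}\wedge\dots\wedge p_{\pi(m),\rho(m)})
\]
is an instance of $B$. So it is a tautology, and $\pi=\rho$.

Therefore the formulas $P_\pi$ need $m!$ different skeletons. There are fewer
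than $2^{k\log k+1}$ inputs of at most $k\log k$ bits, so
$\iota(P_\pi)=\Omega(m)$ for some~$\pi$. We conclude by Lemma~\ref{lem:easy}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Folding chains into DAGs} \label{sec:folding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An \emph{implication} is a formula $\alpha\to\beta$, given together with its two
sides. We treat it as a rule for rewriting whole formulas. That is, if $R$ is
$\alpha\to\beta$, we write $X\To_R Y$ when there is a substitution $\sigma$ with
$X=\alpha\sigma$ and $Y=\beta\sigma$. For a word $u=R_1\dots R_t$ whose letters
are implications, we write $X\To_u Y$ if there is a \emph{chain}
\[
X=X_0\To_{R_1}X_1\To_{R_2}\dots\To_{R_t}X_t=Y.
\]
The substitutions used at different steps of a chain need not be related.

\subsection{Succinct words}

A \emph{straight-line program} for a word $u$ is a sequence of words ending
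with~$u$, each of which is either a letter or the concatenation of two earlier
words. Its \emph{length} is the number of words in the sequence.

\begin{lemma} \label{lem:fold}
Suppose $X\To_u Y$ and $u$ has a straight-line program of length~$g$. Then
$X\to Y$ has an $SF$-derivation with $O(g)$ lines from the letters of~$u$.
\end{lemma}

\begin{proof}
Deleting unused words, we may assume that every word in the program is a factor
of~$u$. For each such word $v$ we derive an implication $R_v$ with the property
that $X'\To_v Y'$ implies $X'\To_{R_v}Y'$, for all $X',Y'$. For a letter we take
the letter itself.

Let $v=v_1v_2$, where $R_{v_1}$ is $\alpha\to\beta$. By one substitution we derive
a copy $\gamma\to\delta$ of $R_{v_2}$ which has no variable in common
with~$R_{v_1}$. Whenever $X'\To_v Y'$, the inductive hypothesis and the
disjointness of the variables give a single substitution $\sigma$ with
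\[
X'=\alpha\sigma,\qquad \beta\sigma=\gamma\sigma,\qquad \delta\sigma=Y'.
\]
There is at least one such pair $X',Y'$, since $v$ is a factor of $u$ and
$X\To_u Y$. So $\beta$ and $\gamma$ have a most general unifier~$\theta$. Let $R_v$
be $\alpha\theta\to\delta\theta$. Every $\sigma$ as above has the form
$\theta\tau$, so $R_v$ has the required property. We derive it in $O(1)$ lines, by
substituting $\theta$ into both implications and cutting on the formula
$\beta\theta=\gamma\theta$.

Finally $X\to Y$ is an instance of $R_u$.
\end{proof}

The inference used here, a simultaneous substitution followed by a cut, plays the
role of the rule $S_LWC$ in~\cite{pudlak-thapen}. A line $R_v$ is derived once,
and stands for all the occurrences of $v$ in the chain.

We need two well-known bounds. Firstly, the $t$th power of a letter has a
straight-line program of length $O(\log t)$, for $t\ge2$, by repeated squaring.
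Secondly, a word of length at most $k\log k$ over two letters has one of length
$O(k)$. For this, list the $O(\sqrt k)$ nonempty words of length at most
$\lceil\frac12\log k\rceil$, and then concatenate $O(k)$ of them.

\subsection{From skeletons to chains}

For Theorem~\ref{the:nonclassical} we will want to allow one extra axiom. For a
formula~$E$, let $F+E$ be $F$ with $E$ added as a rule without premises.

\begin{lemma} \label{lem:chain}
There are a number $m$ and a polynomial time algorithm, both depending only
on~$F$, such that for every formula $E$ there are implications $R_1,\dots,R_m$
with the following properties.
\begin{enumerate}
\item They are derivable from $E$ in $O(1)$ lines, independently of~$E$.
\item Given an $(F+E)$-skeleton that proves $A$, the algorithm outputs the indices
of the letters of a word $w$ over $R_1,\dots,R_m$ such that $\top\To_w A$.
\end{enumerate}
\end{lemma}

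\begin{proof}
We take the implications
\[
\begin{array}{ll}
\textrm{begin:} & z\to\ang{z,z,z}\\
\textrm{shift:} & \ang{x\wedge l,\,r,\,z}\to\ang{l,\,x\wedge r,\,z}\\
\textrm{unshift:} & \ang{l,\,x\wedge r,\,z}\to\ang{x\wedge l,\,r,\,z}\\
\textrm{copy:} & \ang{x\wedge l,\,r,\,z}\to\ang{x\wedge l,\,r,\,x\wedge z}\\
\textrm{infer:} & \ang{l,\,r,\,[A_1,\dots,A_h;z]}\to\ang{B\wedge l,\,r,\,z}\\
\textrm{finish:} & \ang{x\wedge l,\,r,\,z}\to x.
\end{array}
\]
Here there is one ``infer'' for each rule $A_1,\dots,A_h\,/\,B$ of $F+E$, and the
variables $l,r,z$ do not occur in that rule. Item~1 holds because $F$ is
standard.

Let $B_1,\dots,B_t$ be a proof of $A$ with the given skeleton. Starting
from~$\top$ with ``begin'', we pass through the formulas
\[
\ang{[B_j,\dots,B_1;\top],\,\top,\,\top}\qquad\textrm{for } j=0,\dots,t.
\]
To go from $j$ to $j+1$, take the premises of $B_{j+1}$ in reverse order. For each
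one, shift until it is on top of the first stack, copy it to the third stack, and
undo the shifts. Then apply the appropriate ``infer''. After the last line,
``finish'' gives~$A$. The resulting word has length $O(t^2)$, and the indices of
its letters depend only on the skeleton.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A uniform inference step} \label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If a skeleton is easy to compute, then so is the word given by
Lemma~\ref{lem:chain}. However, this word need not have a short straight-line
program. In this section we replace it with a word which is mostly a power of a
single letter.

\subsection{Main construction}

We use deterministic Turing machines with one tape, infinite to the right. The
input is a binary string, followed by blanks~$\sqcup$. The head starts on the
first square, moves at every step and never leaves the tape. Each transition
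either prints one number from $\{1,\dots,m\}$ to a separate output, or prints
nothing.

\begin{lemma} \label{lem:machine}
Let $M$ be such a machine, let $R_1,\dots,R_m$ be implications and let $k\ge2$.
Suppose that, on an input of at most $k\log k$ bits, $M$ halts after $t\ge2$
steps, having printed the indices of a word $w$ over $R_1,\dots,R_m$. If
$X\To_w Y$, then $X\to Y$ has an $SF$-derivation from $R_1,\dots,R_m$ with
$O(k+\log t)$ lines. The constant depends only on $F$ and~$M$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of states of $M$, let $q_0$ be the initial state, and let $I$
be the set of pairs $(q,a)$ of a state and a tape symbol. Let $R_0$ be $z\to z$,
and say that a transition which prints nothing prints~$0$.

Steps 1 and 2 define one implication $U$ which can imitate every transition.
Step~3 turns the computation into a chain for~$U^t$, and Step~4 attaches the input
and folds the chain.

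\paragraph{Step 1.}
For $e\in I$, the \emph{selector} $S_e$ is the formula
\[
\Bigl(\bigwedge_{d\in I}z_d\Bigr)\to z_e .
\]
For a tape symbol $a$, the \emph{cell} $C_a$ is $\bigwedge_{q\in Q}S_{(q,a)}$,
where we rename variables so that no two conjuncts have a variable in common.
Selectors and cells are fixed provable formulas. Notice that if we replace one
conjunct of $C_a$ with any instance of that conjunct, we get an instance of~$C_a$.

Below, $\bar c$ stands for the conjunction $\bigwedge_{q\in Q}c_q$ of new
variables, bracketed in the same way as a cell.

\paragraph{Step 2.}
We define an implication $T_e$ for each $e\in I$. Suppose that on~$e$ the machine
writes $a'$, enters state $q'$ and prints~$i$, and that $R_i$ is $\alpha\to\beta$.
If the head moves right, then $T_e$ is
\[
\ang{l,\ \bar c\wedge r,\ \alpha}\ \to\
\bigl(c_{q'}\wedge\ang{C_{a'}\wedge l,\ r,\ \beta}\bigr).
\]
If the head moves left, then $T_e$ is
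\[
\ang{\bar c\wedge l,\ r,\ \alpha}\ \to\
\bigl(c_{q'}\wedge\ang{l,\ C_{a'}\wedge r,\ \beta}\bigr).
\]
Here $l$, $r$, $\bar c$, $C_{a'}$ and $R_i$ have pairwise disjoint sets of
variables. If $M$ halts on $e$, we let $T_e$ be $z\to z$.

Each $T_e$ is derivable in $O(1)$ lines, since for a transition as above
$R_i\to(C_{a'}\to T_e)$ is an instance of a fixed intuitionistic tautology. Rename
variables so that no two of the $T_e$ have a variable in common, and let $x,y$ be
new. We define $U$ to be the implication
\[
\Bigl(\Bigl(\bigl(\bigwedge_{d\in I}T_d\bigr)\to(x\to y)\Bigr)\wedge x\Bigr)
\ \to\ y .
\]
This follows from the formulas $T_d$ in $O(1)$ lines. The point of the definition
is that, if the first conjunct on the left is matched with the selector~$S_e$,
then $x\to y$ is matched with~$T_e$.

\paragraph{Step 3.}
Let $b_1\dots b_N$ be the input. We restrict the tape to its first $N+t+1$
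squares, which contain every position of the head. Let $i_1,\dots,i_t$ be the
numbers printed in the $t$ steps, including zeros. Since $X\To_w Y$, and $R_0$
leaves every formula unchanged, there is a chain
\[
X=X_0\To_{R_{i_1}}X_1\To_{R_{i_2}}\dots\To_{R_{i_t}}X_t=Y.
\]

A \emph{stack for} a string $a_1\dots a_h$ of tape symbols is a formula
$[D_1,\dots,D_h;X]$ in which each $D_i$ is an instance of~$C_{a_i}$. A \emph{code
for time~$j$} is any formula
\[
s\wedge\ang{V,\,W,\,X_j}
\]
such that, in the configuration reached after $j$ steps,
\begin{itemize}
\item $s$ is an instance of $S_e$, where $e$ consists of the current state and the
scanned symbol
\item $V$ and $W$ are stacks for the parts of the tape strictly to the left and
strictly to the right of the head, both read away from the head.
\end{itemize}
Clearly there is a code for time~$t$. We choose the other codes backwards in
time, because the instance of a cell that we need depends on what happens when
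the cell is next read.

\begin{claim} \label{cla:back}
Let $j<t$. For every code $K'$ for time $j+1$, there is a code $K$ for time $j$
such that $K\To_U K'$.
\end{claim}

\begin{proof}
Let $e$ be the state and scanned symbol at time~$j$. Suppose the machine writes
$a'$, enters state $q'$ and moves right, onto a square containing~$b$. A move to
the left is symmetrical. Then $K'$ has the form
\[
s'\wedge\ang{C\wedge V,\,W,\,X_{j+1}},
\]
where $s'$ is an instance of $S_{(q',b)}$ and $C$ is an instance of~$C_{a'}$. Let
$C'$ be the instance of $C_b$ obtained by replacing its conjunct for the state
$q'$ with~$s'$, and put
\[
D=\ang{V,\,C'\wedge W,\,X_j}.
\]
Then $V$ and $C'\wedge W$ are stacks for the two parts of the tape at time~$j$.

We have $D\to K'=T_e\sigma$ for a substitution $\sigma$ of the variables of~$T_e$.
Namely, $\sigma$ takes $l$ to $V$ and $r$ to~$W$; it takes $\bar c$ to~$C'$, and in
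particular $c_{q'}$ to~$s'$; it takes $C_{a'}$ to~$C$; and it takes $\alpha$ and
$\beta$ to $X_j$ and $X_{j+1}$. These requirements concern disjoint sets of
variables, so they are compatible.

Extend $\sigma$ by taking $x$ to $D$ and $y$ to~$K'$. The right side of $U\sigma$
is~$K'$. Its left side is $s\wedge D$, where $s$ is
\[
\Bigl(\bigwedge_{d\in I}T_d\sigma\Bigr)\to(D\to K').
\]
Since $D\to K'$ is the formula $T_e\sigma$, this is an instance of~$S_e$. So
$K=s\wedge D$ is a code for time $j$, and $K\To_U K'$.
\end{proof}

Applying the claim $t$ times, we get codes $K_0$ for time $0$ and $K_t$ for
time~$t$ with $K_0\To_{U^t}K_t$.

\paragraph{Step 4.}
We use the following fixed provable implications, where $a$ is $0$, $1$
or~$\sqcup$, and $l,r,z$ do not occur in~$C_a$:
\[
\begin{array}{ll}
G: & z\to\ang{z,z,z}\\
P_a: & \ang{l,\,r,\,z}\to\ang{l,\,C_a\wedge r,\,z}\\
H: & \ang{l,\,\bar c\wedge r,\,z}\to(c_{q_0}\wedge\ang{l,\,r,\,z})\\
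J: & (x\wedge\ang{l,\,r,\,z})\to z.
\end{array}
\]
Consider the word
\[
u=G\ P_\sqcup^{\,t+1}\ P_{b_N}\dots P_{b_1}\ H\ U^t\ J.
\]
We check that $X\To_u Y$. The code $K_0$ has the form $s\wedge\ang{X,W,X}$. Let $a$
be the first symbol on the initial tape, and let $C$ be $C_a$ with its conjunct
for $q_0$ replaced by~$s$. Then $C\wedge W$ is a stack for the whole initial tape.
The letter $G$ rewrites $X$ to $\ang{X,X,X}$. Each letter $P_{a'}$ can push any
instance of $C_{a'}$ that we choose, so the next $N+t+1$ letters can produce
$\ang{X,\,C\wedge W,\,X}$. Then $H$ gives $K_0$, the word $U^t$ gives~$K_t$, and $J$
gives $X_t=Y$.

By the two bounds after Lemma~\ref{lem:fold}, the word $u$ has a straight-line
program of length $O(k+\log t)$. It has $O(1)$ different letters, each derivable
from $R_1,\dots,R_m$ in $O(1)$ lines. Lemma~\ref{lem:fold} now gives the required
derivation.
\end{proof}

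\subsection{From descriptions to lines}

Theorem~\ref{the:compress} is the case $E=\top$ of the next lemma.

\begin{lemma} \label{lem:relative}
Let $k\ge2$ and let $E$ be any formula. Suppose that, on some input of at most
$k\log k$ bits, $\Univ$ halts within $2^k$ steps and outputs an $(F+E)$-skeleton
that proves~$A$. Then $A$ has an $SF$-derivation from $E$ with $O(k)$ lines, where
the constant depends only on~$F$.
\end{lemma}

\begin{proof}
Let $M$ be a one-tape machine which simulates $\Univ$ and then runs the algorithm
of Lemma~\ref{lem:chain} on the output. This machine does not depend on $E$
or~$A$. On the given input it halts after $2^{O(k)}$ steps, having printed the
indices of a word $w$ with $\top\To_w A$. Derive the implications $R_1,\dots,R_m$
of Lemma~\ref{lem:chain} from $E$ in $O(1)$ lines. By Lemma~\ref{lem:machine} we get
$\top\to A$ in $O(k)$ further lines, and hence~$A$.
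\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearly many lines} \label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{the:main}]
The lower bound is Proposition~\ref{pro:lower}. For the upper bound, let $A$ be a
tautology with $n$ distinct subformulas and with variables $p_1,\dots,p_v$. As a
labelled DAG, $A$ can be written with $O(n\log n)$ bits. By
Theorem~\ref{the:compress} it is enough to compute from this, in time $2^{O(n)}$,
an $F$-skeleton that proves~$A$.

We use the proof by truth tables. For a binary string $\alpha$ of length at
most~$v$, define a formula $H_\alpha$ as follows. For the empty string it
is~$\top$. If $\alpha$ has length $j<v$, then $H_{\alpha1}$ is
$H_\alpha\wedge p_{j+1}$ and $H_{\alpha0}$ is $H_\alpha\wedge\neg p_{j+1}$.

For each total assignment $\alpha$ and each subformula $B$ of $A$, we derive
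$H_\alpha\to B$ if $\alpha$ satisfies $B$, and $H_\alpha\to\neg B$ if it does not.
For a variable this takes $O(v)$ inferences. For a compound formula it takes one
inference from the lines for its immediate subformulas, determined by its main
connective and their values. In particular we get $H_\alpha\to A$ for every
total~$\alpha$. We then work down the binary tree of assignments, inferring
$H_\alpha\to A$ from $H_{\alpha0}\to A$ and $H_{\alpha1}\to A$, until we reach
$\top\to A$ and then~$A$.

All these inferences are instances of finitely many sound rules, each of which has
a fixed derivation in~$F$. So the skeleton can be printed in time
$2^{O(v)}n^{O(1)}$, and $v\le n$.
\end{proof}

If $A$ is written with $N$ bits, then it has $O(N/\log N)$ different variables.
Giving the same algorithm this string as its input, we get
$\ell(A)=O(N/\log N)$.

We mention two further consequences. Suppose modus ponens is the only rule of $F$
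with premises. Meredith's rule of \emph{condensed detachment}~\cite{kalman}
infers the most general formula that follows by modus ponens from instances of
two given lines. By induction, every line of an $SF$-proof is an instance of a
line in a daglike proof by condensed detachment that is no longer. So every
tautology with $n$ distinct subformulas is an instance of a formula derivable by
$O(n)$ condensed detachments.

Secondly, suppose the tautologies $A_m$ have $\EF$ proofs that can be constructed
in time polynomial in~$m$, as the pigeonhole principles do~\cite{cook-reckhow}.
Replacing the extension variables by their definitions gives Frege proofs, whose
skeletons can be printed in time $m^{O(1)}$ from the $O(\log m)$ bits of~$m$. Hence
$\ell(A_m)=O(\log m)$. This helps to explain why the lower bound had to be proved
by counting.

\subsection{A generalization to non-classical logics}

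\begin{proof}[Proof of Theorem~\ref{the:nonclassical}]
Each of the five logics has a cut-free sequent calculus with the subformula
property, in which cedents can be taken to be sets; see~\cite{ts,sambin-valentini}.
Let $A$ be a theorem with $n$ distinct subformulas. Only $2^{O(n)}$ sequents can be
formed from these. So in time $2^{O(n)}$ we can find a daglike cut-free proof
of~$A$, by closing the axioms under the rules.

Write each sequent as an implication, in the usual way. Each inference is then
simulated by $n^{O(1)}$ lines of the Hilbert calculus, whose skeleton is computable
in polynomial time. Necessitation is used once for a rule that introduces $\Box$
on the right, and is not used otherwise. Thus from $O(n\log n)$ bits we can print,
in time $2^{O(n)}$, the skeleton of a Hilbert-style proof $\Pi$ of~$A$. For
intuitionistic logic the result follows by Theorem~\ref{the:compress}.

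The modal calculi are not standard, because of necessitation, so we first remove
this rule. Let $F$ be the classical part of the calculus, with modus ponens as its
only rule with premises. Let $\mathcal X$ be the finite set of all axioms of the
modal calculus. We may assume that it contains the distribution axiom
$\Box(p\to q)\to(\Box p\to\Box q)$ and, except in the case of K, the axiom
$\Box p\to\Box\Box p$. Call a proof \emph{$d$-flat} if it uses only modus ponens and
instances of the formulas $\Box^iX$, for $X\in\mathcal X$ and $i\le d$.

For K4, S4 and GL we turn $\Pi$ into a 1-flat proof, by deriving $\Box B$ together
with each line~$B$. For an axiom both formulas are available. For modus ponens we
use distribution. If $\Box B$ was inferred from $B$ by necessitation, then we
have already derived it, and $\Box\Box B$ follows from $\Box B\to\Box\Box B$.

For K, define the \emph{rank} of a line of $\Pi$ to be the largest number of
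necessitations on a path leading to it. All ranks are at most~$n$. This is because,
read upwards, the modal rule of the sequent calculus lowers the modal depth of a
sequent and no rule raises it. Suppose we have a $j$-flat proof containing all lines
of rank at most~$j$. Using distribution, we extend it to a $(j{+}1)$-flat proof, at
most four times as long, which contains $\Box B$ for each of its old lines~$B$. We
can then append the lines of rank $j+1$. After $n$ rounds we have an $n$-flat proof
of $A$ with $2^{O(n)}$ lines.

In all four cases we can therefore print the skeleton of an $n$-flat proof of $A$
in time $2^{O(n)}$. Let $E$ be the conjunction of the formulas $\Box^iX$, for
$X\in\mathcal X$ and $i\le n$. Any instance of a conjunct follows in $F$ from an
instance of $E$ in $O(n)$ lines, so in time $2^{O(n)}$ we can also print an
$(F+E)$-skeleton that proves~$A$. By Lemma~\ref{lem:relative}, $A$ has an
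$SF$-derivation from $E$ with $O(n)$ lines. Finally, $E$ itself has a proof with
$O(n)$ lines, using necessitation.
\end{proof}

Our construction substitutes for exponentially many variables in one step, as the
rule of~\cite{cook-reckhow,urquhart97} allows. One can also consider the rule that
replaces only one variable at a time, which is the form of $SF$
in~\cite{pudlak-thapen}. The two are polynomially equivalent with respect to size,
but not with respect to lines~\cite{urquhart05}. We do not know whether polynomially
many lines are always enough with the restricted rule.

\end{document}
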